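# De Rham (φ,Γ)-modules and p-adic L-functions on the whole weight space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues Jacinto attached to an Iwasawa class of a de Rham $(\varphi,\Gamma)$-module an analytic function on discs around the characters of large conductor. For odd $p$ and tame monodromy, we construct one function on the whole weight space. It interpolates the Bloch–Kato maps at every locally algebraic character with trivial Euler factor. It involves a new Gamma factor and has poles at rational weights, which in the irreducible case no scalar renormalisation can remove. For arbitrary monodromy and arbitrary $p$, we determine the radius of convergence of the original function. In particular, an elliptic curve that is supercuspidal at $p\ge5$ has a $p$-adic $L$-function defined at the trivial character, where it vanishes to order at least the rank.

## Introduction

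Our subject is the cyclotomic $p$-adic $L$-function of a newform $f$ at a prime of bad reduction. If $f$, or a twist of $f$, has finite slope, its critical values are interpolated by an analytic function on the weight space $\mathfrak X=\mathrm{Hom}(\mathbf Z_p^\times,\mathbf G_m)$ [MTT, De]. Kato [Ka] recovers this function by applying Perrin-Riou's logarithm [PR] to his Euler system. For supercuspidal $f$ one still has the Euler system and a big exponential map [Co1, Na]. Extracting a function on $\mathfrak X$ from them is a local problem.

### 0.1. The local L-function

Let $D$ be a de Rham $(\varphi,\Gamma)$-module of rank $d$ over the Robba ring, with coefficients in a finite extension $L\subset\mathbf C_p$ of $\mathbf Q_p$ and with Hodge–Tate weights $\ge0$. Let $z\in D^{\psi=1}$, with Iwasawa class $\mu_z$. The space $W=\mathbf C_p\otimes_L\mathbf D_{\rm dR}(D)$ carries the Weil–Deligne representation of $D$. We write $I$ for inertia and $N$ for the monodromy operator.

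Let $\eta$ be a finite order character of conductor $p^{c(\eta)}$ with $(W\otimes\eta)^I=0$. Put
$$x_j(\eta,z)=\Gamma^*(j+1)\cdot\begin{cases}\exp^*\big(\int_\Gamma\eta\chi^{-j}\mu_z\big)&j\ge0,\\ \exp^{-1}\big(\int_\Gamma\eta\chi^{-j}\mu_z\big)&j<0.\end{cases}$$
Here $\Gamma^*$ is the leading Laurent coefficient of the Gamma function. We view $x_j$ in $W$ through the basis $G(\eta)e_\eta\otimes t^je_{-j}$, where $G(\eta)$ is the Gauss sum.

**Theorem** ([RJ, Thm. I.1]). *There are integers $m(D),N(D)$ and an analytic function on the union of the discs of valuation radius $p^{N(D)-c(\eta)}$ around the characters with $c(\eta)>m(D)$, whose value at $\eta^{-1}\chi^j$ is $p^{c(\eta)(j+1)}x_j(\eta,z)$ for $j\ge0$ and for $j\ll0$.*

(The point $\eta^{-1}\chi^j$ is labelled $\eta\chi^j$ in [RJ].) This domain is disconnected, and it omits the characters of small conductor, including the trivial one.

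### 0.2. The tame case

Let $p$ be odd and let $\Sigma\subset\mathfrak X$ be the closure of $\{\chi^j:j\in\mathbf Z\}$. It contains $\eta^{-1}\chi^j$ exactly when $c(\eta)\le1$. It meets each component of $\mathfrak X$ in a copy of $\mathbf Z_p$, parametrised by the weight $w$, and the complement of $\Sigma$ in that component is connected.

**Definition.** Let $\mathscr B(\mathfrak X)$ be the space of analytic functions on $\mathfrak X\setminus\Sigma$ which near $\Sigma$, on each component, have the form
$$f^+(w)+\sum_{\alpha\in\frac1q\mathbf Z}\ \sum_{k=1}^d\frac{c_{\alpha,k}}{(w-\alpha)^k},\qquad v_p(c_{\alpha,k})\ge\varepsilon|\alpha|_\infty-O(1).\tag{1}$$
Here $p\nmid q$, $\varepsilon>0$, and $f^+$ is analytic near $\mathbf Z_p$. We call $\alpha$ a *pole* if some $c_{\alpha,k}$ is nonzero.

The series (1) and its termwise derivatives converge at every point of $\frac1q\mathbf Z$ that is not a pole. So the function has a value and a Taylor series there.

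Call $D$ *tame* if wild inertia acts trivially on $W$. Then $W=\bigoplus W_a$ with $a\in\mathbf Z_{(p)}/(p-1)\mathbf Z$, where $I$ acts on $W_a$ by the fractional power $\omega^{-a}$ of the Teichmüller character. Let $\Phi$ denote the action on $W$ of the Frobenius element fixed in §I.1.2.

**Theorem A.** *Let $p$ be odd and $D$ tame. There is a unique $\Lambda_{D,z}\in\mathscr B(\mathfrak X)\otimes W$ with the following property. For every finite order $\eta$ with $(W\otimes\eta)^I=0$ and every $j\in\mathbf Z$, the point $\eta^{-1}\chi^j$ is not a pole, and*
$$x_j(\eta,z)=\Phi^n\,\mathcal E(\eta,j)\,\Lambda_{D,z}(\eta^{-1}\chi^j),\qquad n=\max(1,c(\eta)).$$
*The local factor $\mathcal E(\eta,j)$ acts on $W_a$ by an invertible polynomial in $N$, which depends only on $a,\eta,j,d$. In particular it acts by a scalar if $N=0$.*

The factor $\mathcal E$ is an explicit factor $J_a(\eta,j)$ times the value of a fixed invertible analytic function. For $n\ge2$ that function is defined on $\mathfrak X\setminus\Sigma$, and $J_a$ is the twisted Gauss sum (6). For $n=1$ it is defined near $\Sigma$, and for $N=0$,
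$$J_a(\eta,j)=\frac{-1}{p\,G(\eta)\,(p\pi)^j}\cdot\frac{\Gamma\big(1+\frac{pj-\alpha_0}{p-1}\big)}{\Gamma\big(1+\frac{j-\alpha_0}{p-1}\big)},$$
where $\pi^{p-1}=-p$, $0\le\alpha_0<p-1$ and $\omega^{\alpha_0}=\omega^{a+j}\eta^{-1}$.

At most $d$ characters $\eta$ are excluded, and none if $W$ is irreducible with $d>1$. One would like the function to be analytic on all of $\mathfrak X$. This is false, whatever scalar factors are used.

**Theorem B.** *Suppose in addition that $W$ is irreducible and $d>1$. Let $\mathfrak X_i$ be a component of $\mathfrak X$ on which $z$ is nonzero.*

1. *The poles of each coordinate of $\Lambda_{D,z}$ in $\bigoplus W_a$ are dense in $\Sigma\cap\mathfrak X_i$.*
2. *Let $c(\eta)\le1$ and let $\mathfrak V\subset\mathfrak X_i$ be a disc meeting $\Sigma$. For no scalars $\lambda_j$ is there a nonzero analytic function on $\mathfrak V$ with value $\lambda_jx_j(\eta,z)$ at every $\eta^{-1}\chi^j\in\mathfrak V$, $j\ge0$.*

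### 0.3. The general case

Now let $p$ and $D$ be arbitrary. Put
$$h(w)=\tfrac1{p-1}-\int_{\mathbf Z_p}v_p(w-x)\,dx .$$
This is an increasing function of the distance from $w$ to $\mathbf Z_p$, and it vanishes on $\mathbf Z_p$. For $\delta>0$, let $\mathfrak X(\delta)$ be the union of the components of $\{h(w)<\delta\}\subset\mathfrak X$ that contain some $\chi^j$. It is an open subgroup and a finite union of discs. Its torsion points are the characters of $(\mathbf Z/p^{\lceil\delta\rceil})^\times$.

Let $\mathscr G^u$ be the upper ramification groups of $\mathbf Q_p$, and let $\mathscr H=\ker\chi$. From now on $u\ge0$ is the least number such that $\mathscr G^{u+}$ acts trivially on $W$. Let $W^c$ be the subspace fixed by $\mathscr H\cap\mathscr G^u$, intersected with $\ker N$ if $u=0$.

**Theorem C.**

1. *On $\bigcup_{c(\eta)>u+1}\eta^{-1}\mathfrak X(c(\eta)-1-u)$ there is a unique analytic function with value $p^{c(\eta)(j+1)}x_j(\eta,z)$ at $\eta^{-1}\chi^j$, for all $c(\eta)>u+1$ and all $j\in\mathbf Z$.*
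2. *If, for one such $\eta$, its restriction to $\eta^{-1}\mathfrak X(c(\eta)-1-u)$ extends to $\eta^{-1}\mathfrak X(\delta)$ for a larger $\delta$, then that restriction takes values in $W^c$.*

Suppose $W$ is irreducible, $d>1$, and $u$ is minimal among the twists $W\otimes\eta$. Then $W^c=0$. Otherwise $W^c=W$, so $\mathscr G^u$ acts through a character of $\Gamma$, which a twist makes trivial. This lowers $u$, or forces $d=1$ if $u=0$. So for such $W$ the domain in Theorem C is optimal wherever the function is nonzero. For odd $p$ and integral $u$, it amounts to replacing $p^{N(D)}$ by $p^{u+2}/(p-1)$.

We claim nothing when $(W\otimes\eta)^I\ne0$. If $D$ is not tame or $p=2$, we claim nothing for $c(\eta)\le u+1$.

### 0.4. The proofs

Near the boundary of $\mathfrak X$, the $\psi=0$ part of a $(\varphi,\Gamma)$-module is free over the functions on $\mathfrak X$ [Co3, KPX]. In the tame case we continue the resulting coordinate inwards to $\mathfrak X\setminus\Sigma$ by means of factorial series. Near $\Sigma$ we use Dwork's splitting function [Dw] as a coordinate. The action of $\Gamma$ then gives a two-term recurrence, as in Boyarsky's treatment of the $p$-adic Gamma function [Bo]. This recurrence produces both the Gamma factor and the poles.

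Series such as (1) go back to É. Borel's monogenic functions. The link between ramification and convergence in $t$ is due to Colmez [Co2], and the description of ramification groups by discs is that of Abbes and Saito [AS]. Lemma I.1 is a variant of the reciprocity laws of [Na, Thm. 3.10] and [IN, §2.2].

### 0.5. Plan of the article

Chapter I is local and proves Theorems A, B and C in turn. Chapter II applies them to Kato's Euler system.

## Notation

We fix compatible roots of unity $\zeta_{p^n}$ and put $F_n=\mathbf Q_p(\zeta_{p^n})$ and $r_n=1/(p^{n-1}(p-1))$. Thus $r_0=p/(p-1)$. The element $\sigma_b\in\Gamma$ has $\chi(\sigma_b)=b$, and $\nabla$ is the action of the Lie algebra of $\Gamma$. For odd $p$, $\mathfrak X_i$ is the component on which $\mu_{p-1}$ acts by $\omega^i$. For $k\in\mathbf Z$, $(x)_k$ is the rational function $\Gamma(x+k)/\Gamma(x)$. We put $A=\mathbf C_p[\mathbf n]/(\mathbf n^d)$, normed so that $\mathbf n$ is as small as needed.

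Let $x$, in a valued extension of $\mathbf C_p$, lie at distance $p^{-\rho}>0$ from $\mathbf Z_p$. Counting residue classes among $|k|$ consecutive integers gives
$$v_p\big((x)_k\big)=k\,(r_1-h(x))+O(1+|\rho|)\qquad(k\in\mathbf Z).\tag{2}$$
Adding a fixed nilpotent of $A$ to $x$ multiplies $(x)_k$ by a unit which, like its inverse, has valuation $\ge-O(1+|\rho|)$. Also $h(x)=O(p^{-\rho})$ for $\rho\ge0$.

## I. The local L-function of a de Rham (φ,Γ)-module

### I.1. Generalities

#### I.1.1. The generating series

We use the following facts from [Be] and [RJ, §I.2]. Let $\Delta=\mathbf N_{\rm rig}(D)\supset D$, and let $K$ be a finite Galois extension over which $D$ becomes semistable. Then
$$\Delta=(\mathscr R_K[\log T]\otimes_{K_0}\mathbf D_{{\rm st},K})^{\mathscr H,\,N=0},\qquad W=\mathbf C_p\otimes_{K_0\otimes L}\mathbf D_{{\rm st},K}.\tag{3}$$
For large $m$, the submodule $\Delta^{(m)}$ of sections on $0<v_p(T)\le r_m$ contains every eigenvector of $\psi$ with nonzero eigenvalue. There are $\Gamma$-equivariant localisation maps
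$$\iota_m:\Delta^{(m)}\to F_m[[t]]\otimes\mathbf D_{\rm dR}(D),\qquad T\mapsto\zeta_{p^m}e^{t/p^m}-1,$$
acting by $\varphi^{-m}$ on $\mathbf D_{{\rm st},K}$. They satisfy $\iota_{m+1}\varphi=\iota_m$ and $\iota_m\psi=p^{-1}\mathrm{Tr}\,\iota_{m+1}$. At level $m$ we identify $t$ with $p^m\log(1+T)$.

For $m\ge c(\eta)$ and $g\in\Delta^{(m)}$, put
$$F_\eta(g)=\frac1{p^mG(\eta)}\sum_{b\in(\mathbf Z/p^m)^\times}\eta(b)\,(\iota_m\sigma_bg)(t/b).$$
Here $G(1)=1$, and $(\iota_m\sigma_bg)(t/b)$ is the coefficientwise conjugate of $\iota_mg$ by $\sigma_b$. The series $F_\eta(z)$ does not depend on $m$. By [RJ, §I.2.10],
$$x_j(\eta,z)=F_\eta(z)^{(j)}(0)\qquad(j\ge0).\tag{4}$$

**Lemma I.1.** *Let $(W\otimes\eta)^I=0$. Let $\ell_j:\Delta^{(m)}\to W$, $j\in\mathbf Z$, be continuous linear maps such that $\ell_0(g)=F_\eta(g)(0)$ and*
$$\ell_j(dg/dt)=\ell_{j+1}(g),\qquad\ell_j(tg)=j\,\ell_{j-1}(g),\qquad\ell_j(\sigma_bg)=\eta(b)^{-1}b^j\ell_j(g).$$
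*Then $x_j(\eta,z)=\ell_j(z)$ for all $j\in\mathbf Z$.*

*Proof.* By twisting we may take $\eta=1$. For $j\ge0$ use (4). Let $j=-k<0$. Both $D(k)$ and its dual have $\mathbf D_{\rm cris}=0$, and $\mathrm{Fil}^0\mathbf D_{\rm dR}(D(k))=0$. Hence $\exp$ is injective, and it is bijective by the Euler characteristic formula. Write $\int\chi^k\mu_z=\exp(x\otimes t^{-k}e_k)$.

Let $\gamma$ generate $\Gamma$ (or $1+4\mathbf Z_2$ if $p=2$), and put $\tau=\frac{p-1}p\log\chi(\gamma)$. If $p=2$, replace $z$ by $\frac12(z+(-1)^k\sigma_{-1}z)$, which changes neither side. By [RJ, §§I.2.8–9], the two classes are represented in the $(\psi,\gamma)$-complex by
$$(\tau z\otimes e_k,\ 0)\qquad\text{and}\qquad((\gamma-1)\tilde x,\ (\psi-1)\tilde x),$$
where $\tilde x\in D(k)[1/t]$ has polar part $x\otimes t^{-k}e_k$ at all large levels. Changing $\tilde x$ by an element of $D(k)$, we may assume the cocycles are equal.

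Write $t^k\tilde x=g\otimes e_k$. Then $g\in\Delta$ and $\psi g=p^{-k}g$, so $g\in\Delta^{(m)}$. By compatibility with traces, $\ell_0(g)=\frac{p-1}px$.

Now apply the distribution $\nabla/(\gamma-1)$ to the identity $(\gamma-1)g=\tau t^kz$. This gives $dg/dt=t^{k-1}\lambda z$, where $\lambda\in\mathcal O(\mathfrak X)$ has value $\frac{p-1}p$ at $\chi^{-k}$. Therefore
$$\tfrac{p-1}px=\ell_{-1}(t^{k-1}\lambda z)=(-1)^{k-1}(k-1)!\,\tfrac{p-1}p\,\ell_{-k}(z).$$
So $\ell_{-k}(z)=\Gamma^*(1-k)x$. ∎

#### I.1.2. Tame modules

Fix compatible roots $T^{1/q}$ for $p\nmid q$, and an arithmetic Frobenius $\phi\in\mathscr H$ fixing them. Put $\Phi=\phi\varphi^{-1}$, which acts linearly on $W$. An element $\sigma\in I$ with $\chi(\sigma)=b$ sends $T^a$ to
$$\omega^a(\sigma)\,T^a\big(\sigma_b(T)/\omega(b)T\big)^a.$$
This defines the tame characters $\omega^a$.

For $\mathbf b\in\mathbf Z_p+\mathbf nA$ and an interval $J\subset\,]0,r_0[$, put
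$$M_{\mathbf b}(J)=T^{\mathbf b}\,\mathcal O(v_p(T)\in J)\otimes A,\qquad\sigma_b(T^{\mathbf b})=T^{\mathbf b}\big(\sigma_b(T)/\omega(b)T\big)^{\mathbf b}.$$
We omit $J$ when $J=\,]0,r_0[$. On $v_p(T)<r_1$ the function $\varphi(T)/T^p$ is a principal unit, so we may put $\varphi(T^{\mathbf b})=T^{p\mathbf b}(\varphi(T)/T^p)^{\mathbf b}$. For $J\subset\,]0,r_1[$ we then have
$$M_{p\mathbf b}(J)=\bigoplus_{k=0}^{p-1}(1+T)^k\varphi\big(M_{\mathbf b}(pJ)\big).$$
We write $g=\sum(1+T)^k\varphi(g_{[k]})$, so that $\psi g=g_{[0]}$.

Let $D$ be tame. Then we can take $\mathscr R_K=K_0\otimes\mathscr R_{\mathbf Q_p}[T^{1/q}]$. Choose the representatives $a$ in $\frac pq\mathbf Z$, let $\mathbf n$ act on $W$ by $\frac{p-1}pN$, and put $\mathbf a=a+\mathbf n$. By (3), an element $g\in\Delta$ is determined by its components $g_a\in M_{\mathbf a}(]0,r[)\otimes_AW_a$, for small $r$. Since $g$ is fixed by $\phi$,
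$$(\psi g)_{a/p}=\Phi\,\psi(g_a),\qquad\iota_m(g)=\Phi^m\sum_ag_a(\zeta_{p^m}e^{t/p^m}-1).\tag{5}$$
Here the branches of $T^a$ and $\log T$ are those given by $\iota_m$.

For $r\le r_1$, the operator $\psi$ takes sections on $]0,r[$ to sections on $]0,pr[$. So its eigenvectors with nonzero eigenvalue converge on $]0,r_0[$. On such sections, $\iota_{m+1}\varphi=\iota_m$ defines $\iota_m$ for all $m\ge1$. Thus, for tame $D$, §I.1.1 holds for every $m\ge\max(1,c(\eta))$, with $\Delta^{(m)}$ replaced by the sections on $]0,r_0[$.

Until §I.8, $p$ is odd and $D$ is tame.

### I.2. Functions with poles along Σ

Consider a series $f$ of the form (1) on one component, and let $P_\alpha$ be its principal part at $\alpha\in\frac1q\mathbf Z$. Such series are stable under multiplication by functions analytic near $\mathbf Z_p$.

**Lemma I.2.**

1. *Let $(w_n)$ be one of the following:*
   - *$w_n=\alpha+p^n\epsilon$, where $\epsilon$ is a unit with residue outside $\mathbf F_p$;*
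   - *a sequence of non-poles in $\frac1q\mathbf Z\setminus\{\alpha\}$ with $w_n\equiv\alpha\pmod{p^n}$ and $|w_n|_\infty=O(p^n)$.*

   *Then $f(w_n)-P_\alpha(w_n)$ tends to $(f-P_\alpha)(\alpha)$. In particular the function on $\mathfrak X\setminus\Sigma$ determines its expansion (1).*
2. *If $f\in\mathscr B(\mathfrak X)$ vanishes on a progression $\beta+M\mathbf N\subset\frac1q\mathbf Z$ of non-poles, with $M\ge1$, then $f=0$ on that component.*

*Proof.* (1) By dominated convergence, it suffices to show that $|w_n-\alpha'|_p^{-1}=O(1+|\alpha'|_\infty)$ for all poles $\alpha'\ne\alpha$, uniformly in $n$. Recall that $|x|_p^{-1}\le q|x|_\infty$ for nonzero $x\in\frac1q\mathbf Z$. This settles the case $|w_n-\alpha'|_p\ge|\alpha-\alpha'|_p$, which always holds for the first sequence. In the remaining case $\alpha'\equiv\alpha\pmod{p^n}$. Then $|w_n|_\infty=O(1+|\alpha'|_\infty)$, and we apply the same inequality to $w_n-\alpha'$.

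(2) Every $\alpha\in\frac1q\mathbf Z$ in the closure of the progression is the limit of a sequence of the second kind taken from the progression. By (1), $P_\alpha=0$. So $f$ is analytic on a closed disc around $\beta$ and has infinitely many zeros there. We conclude by connectedness. ∎

### I.3. The Mellin transform away from Σ

Fix a component $\mathfrak X_i$, with coordinate $S=\kappa(1+p)-1$. For $\kappa\notin\Sigma$ put
$$r(\kappa)=\int_{\mathbf Z_p}v_p\big(\kappa(1+p)-(1+p)^x\big)\,dx\ \in\ ]0,r_0[ .$$
Then $r(\kappa)=v_p(S)$ if $v_p(S)<1$, and $r(\kappa)=r_0-h(w)$ if $v_p(S)>r_1$.

Let $1+p\mathbf Z_p$ act on $M_{\mathbf b}$ by $\sigma_x*f=(1+T)^{(x-1)/p}\sigma_xf$. This action makes $g\mapsto g_{[1]}$ equivariant.

**Proposition I.3.** *For closed intervals $J\subset\,]0,r_0[$ there are continuous $A$-linear maps*
$$\mathrm{Mel}:M_{\mathbf b}(J)\to\mathcal O(r(\kappa)\in J)\otimes A,$$
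*compatible with restriction, such that $\mathrm{Mel}(T^{\mathbf b})=1$ and $\mathrm{Mel}(\sigma_x*f)=\kappa(x)\mathrm{Mel}(f)$. They are bijective for $J\subset\,]0,1[$.*

*Proof.* Since $r_1<1$, it suffices to treat $J\subset\,]0,1[$ and $J\subset\,]r_1,r_0[$, compatibly.

*The case $J\subset\,]0,1[$.* Let $S$ act as
$$(\sigma_{1+p}*)-1=T+(1+T)(\sigma_{1+p}-1).$$
For the Gauss norm at $r\in J$, the operator $\sigma_{1+p}-1$ has valuation at least that of $\varphi(T)/T$, namely $\min((p-1)r,1)>r$. Hence $S^k=T^k(1+\epsilon_k)$ for all $k\in\mathbf Z$, where the operators $\epsilon_k$ have norm at most a constant $<1$ for all these norms. So $F\mapsto F(S)T^{\mathbf b}$ is an isomorphism, and we let Mel be its inverse.

*The case $J\subset\,]r_1,r_0[$.* Here $\xi=\log(1+T)/p$ is a coordinate. Put $\xi^{\mathbf b}=T^{\mathbf b}(p\xi/T)^{\mathbf b}$. The Lie algebra acts by $\nabla^*=\xi\frac d{d\xi}+\xi$. The operator $p\nabla^*$ has valuation $>r_1$, so $\sigma_x*=\exp(\log x\cdot\nabla^*)$. Define
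$$\Psi\Big(\sum_{k\in\mathbf Z}c_k\xi^{\mathbf b+k}\Big)=\sum_{k\in\mathbf Z}(-1)^kc_k\,(\mathbf b-w)_k .$$
By (2), $(\mathbf b-w)_k$ has valuation $k(r(\kappa)-1)+O(1)$. Up to $O(1)$ this is the valuation of $\xi^k$ on the circle $v_p(T)=r(\kappa)$. So $\Psi$ is continuous with values in $\mathcal O(r(\kappa)\in J)\otimes A$. On monomials one checks that $\Psi\nabla^*=w\Psi$, so $\Psi$ is equivariant.

Modulo $\mathbf n$ we have $T^{\mathbf b}=\xi^{\mathbf b}(1+\sum_{k\ge1}c_k\xi^k)$ with $v_p(c_k)\ge k(1-r_1)$. Each factor of $(\mathbf b-w)_k$ has valuation $>r_1-1$. So $\Psi(T^{\mathbf b})$ is a unit, and we put $\mathrm{Mel}=\Psi/\Psi(T^{\mathbf b})$.

For $J\subset\,]r_1,1[$, this map is continuous, commutes with $S^{\pm1}$ and sends $T^{\mathbf b}$ to $1$. It therefore agrees with the first one. ∎

Let $M^i_{\mathbf a}(J)$ be the $\omega^i$-eigenspace of $\mu_{p-1}$ in $M_{\mathbf a}(J)$. For $g\in M^i_{\mathbf a}$ we define
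$$\Lambda^\circ(g)=\mathrm{Mel}(g_{[1]})\in\mathcal O(\mathfrak X_i\setminus\Sigma)\otimes A.$$
Note that $(1-\varphi\psi)g=\sum_{b\in\mu_{p-1}}b^{-i}\sigma_b\big((1+T)\varphi(g_{[1]})\big)$.

### I.4. Interpolation away from Σ

Let $n=c(\eta)\ge2$, and work at level $n$. Define $\ell_0$ on $M_{\mathbf a}([r_n,r_n])$ by
$$\ell_0(g)=\frac1{p^nG(\eta)}\sum_{b\in(\mathbf Z/p^n)^\times}\eta(b)\,(\sigma_bg)(\zeta_{p^n}-1).$$
It is onto $A$. It kills the image of $\varphi$, because $\eta$ is primitive.

The operator $\partial=(1+T)\frac d{dT}$ sends $(1+T)^k\varphi(f)$ to $(1+T)^k\varphi((k+p\partial)f)$. On the circle $r_{n-1}$, $p\partial$ has valuation $\ge1-r_{n-1}>0$. So $d/dt=p^{-n}\partial$ is invertible on the kernel of $\psi$. For $j\in\mathbf Z$ put
$$\ell_j=\ell_0\circ(d/dt)^j\circ(1-\varphi\psi),\qquad J_a(\eta,j)=(p-1)\,\ell_j\big((1+T)\varphi(T^{\mathbf a/p})\big).\tag{6}$$
For $\mathbf a=0$ this gives the classical factor $(p-1)p^{-n(j+1)}$. The $\ell_j$ satisfy the identities of Lemma I.1, because $t$ commutes with $\varphi\psi$ and $[(d/dt)^j,t]=j(d/dt)^{j-1}$.

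**Lemma I.4.** *The factor $J_a(\eta,j)$ is a unit of $A$. If $\eta^{-1}\chi^j\in\mathfrak X_i$ and $g\in M^i_{\mathbf a}$, then*
$$\ell_j(g)=J_a(\eta,j)\,\Lambda^\circ(g)(\eta^{-1}\chi^j).$$

*Proof.* By equivariance, $\ell_j(g)=(p-1)\ell_j((1+T)\varphi(g_{[1]}))$. The form $f\mapsto\ell_j((1+T)\varphi f)$ on $M_{\mathbf a/p}([r_{n-1},r_{n-1}])$ is continuous, and it transforms by $\eta^{-1}\chi^j$ under the action $*$. Mel is bijective on this circle, so the form is a multiple of $f\mapsto\mathrm{Mel}(f)(\eta^{-1}\chi^j)$. Taking $f=T^{\mathbf a/p}$ identifies the multiple. Finally, $\ell_j$ is onto $A$ and factors through the $\omega^i$-eigenspace, so $J_a(\eta,j)$ is a unit. ∎

### I.5. Interpolation along Σ

#### I.5.1. Dwork's coordinate

Choose $\pi$ with $\pi^{p-1}=-p$ and $\pi\equiv\zeta_p-1\pmod{\pi^2}$. By [Dw, §4], the $k$-th coefficient of $\exp(\pi(y-y^p))$ has valuation $\ge k(p-1)/p^2$, and the value of this series at $y=1$ is $\zeta_p$. Put
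$$1+T=\exp(\pi s),\qquad s=y-y^p .$$
For some $\epsilon>0$, the function $T/\pi y$ is a principal unit on $v_p(y)>-\epsilon$. So $y$ is a coordinate on $v_p(T)>r_1-\epsilon$. We have $\sigma_by=by$ for $b\in\mu_{p-1}$, and at level $1$ we have $t=p\pi s$.

Let $y^{\mathbf a}$ be the constant multiple of $T^{\mathbf a}(T/\pi y)^{-\mathbf a}$ whose chosen branch has value $1$ at $y=1$. It is fixed by $\mu_{p-1}$. For $\alpha\in a+\mathbf Z$ write $\boldsymbol\alpha=\alpha+\mathbf n$ and
$$E_\alpha=\frac{y^{\boldsymbol\alpha}}{1-py^{p-1}}.$$
Then
$$y^{\boldsymbol\alpha}=E_\alpha-pE_{\alpha+p-1},\qquad\frac d{ds}y^{\boldsymbol\alpha}=\boldsymbol\alpha E_{\alpha-1},\qquad sE_\alpha=E_{\alpha+1}-E_{\alpha+p}.\tag{7}$$
Since $\nabla=s\,d/ds$, any $A$-linear form $\lambda$ with $\lambda\nabla=w\lambda$ satisfies
$$(\boldsymbol\alpha-w)\,\lambda(E_\alpha)=(\boldsymbol\alpha-pw)\,\lambda(E_{\alpha+p-1}).\tag{8}$$

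Let $\alpha_0\in[0,p-1[$ be congruent to $a+i$ modulo $p-1$, and put $\alpha_l=\alpha_0+(p-1)l$. Every $g\in M^i_{\mathbf a}$ has an expansion $g=\sum_{l\in\mathbf Z}c_lE_{\alpha_l}$ on $-\epsilon<v_p(y)<1$. This annulus contains the unit circle, so $v_p(c_l)\ge\epsilon'|l|-O(1)$ for some $\epsilon'>0$ independent of $g$. Define
$$R_0=1,\qquad R_{l+1}(w)=\frac{\boldsymbol\alpha_l-w}{\boldsymbol\alpha_l-pw}\,R_l(w),\qquad B(g)=\sum_{l\in\mathbf Z}c_lR_l(w).$$

**Proposition I.5.** *For small $\delta>0$, the series $B(g)$ converges on $\{0<h(w)<\delta\}$ and has the form (1). Its poles are among the $\alpha_l$ with $l<0$ and the $\alpha_l/p$ with $l\ge0$. At any other $\beta\in\frac1q\mathbf Z$ its value is $\sum c_lR_l(\beta)$.*

*Proof.* We have $R_l=\big(\frac{\boldsymbol\alpha_0-w}{p-1}\big)_l\big/\big(\frac{\boldsymbol\alpha_0-pw}{p-1}\big)_l$. By (2), if $w$ is at distance $p^{-\rho}\le1$ from $\mathbf Z_p$, then
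$$v_p(R_l(w))\ge-|l|\,h(w)-O(1+\rho).\tag{9}$$

The poles of $R_l$ in $\mathbf Z_p$ have order $\le d$, lie in $\frac1q\mathbf Z$, and have archimedean size $O(|l|)$. Each is therefore the only pole in a disc around it of radius $p^{-\rho}$, with $\rho=\log_p|l|+O(1)$. Apply (9) at the generic point of this disc, where $|l|h=O(1)$. Cauchy's inequalities show that the coefficients of the principal parts of $R_l$ have absolute value at most a polynomial in $|l|$.

Subtract these principal parts from $R_l$, and take $\delta<\min(\epsilon',r_1)$. The remainder is analytic on $\{h\le\delta\}$. By (9) and the maximum principle, it has valuation $\ge-\delta|l|-O(\log(2+|l|))$ there.

So the remainders, weighted by the $c_l$, sum to an analytic function. A pole $\alpha$ occurs in $R_l$ only if $|\alpha|_\infty=O(|l|)$, so the summed principal parts decay exponentially. At $\beta$ the terms of the double series tend to zero, which justifies the rearrangement. ∎

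#### I.5.2. The Gamma factor

Let $c(\eta)\le1$ and $\eta\ne\omega^a$. For $j\in\mathbf Z$, let $i$ be defined by $\eta^{-1}\chi^j\in\mathfrak X_i$. Then $(j-\alpha_l)/(p-1)\notin\mathbf Z$, so $j$ is not a pole of any $R_l$. Let $\ell_j$ be zero on the other eigenspaces of $\mu_{p-1}$, and on $M^i_{\mathbf a}$ put
$$\ell_j(E_\alpha)=\frac{-1}{p\,G(\eta)(p\pi)^j}\Big(1+\frac{j-\boldsymbol\alpha}{p-1}\Big)_j,\qquad J_a(\eta,j)=\ell_j(E_{\alpha_0})\in A^\times.$$
These values grow at most polynomially in $\alpha$. So $\ell_j$ is continuous on any annulus containing the unit circle in its interior.

**Lemma I.6.** *The $\ell_j$ satisfy the conditions of Lemma I.1 at level $1$, and $\ell_j(g)=J_a(\eta,j)\,B(g)(j)$ for $g\in M^i_{\mathbf a}$.*

*Proof.* The condition on $\ell_0$ holds because $E_\alpha(1)=1/(1-p)$. By (7), the rules for $t$ and for $d/dt$ reduce respectively to
$$(X)_j-(X-1)_j=j\,(X)_{j-1},$$
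$$(X)_{j+1}-p\,(X-1)_{j+1}=\boldsymbol\alpha\,(X)_j\quad\text{for }X=1+\tfrac{j+1-\boldsymbol\alpha}{p-1}.$$
Both hold for all $j\in\mathbf Z$.

It follows that $\ell_j\nabla=j\ell_j$. On a thin annulus around the unit circle, $\nabla$ has norm close to $1$. So $\sigma_x=\exp(\log x\cdot\nabla)$ there for $x\in1+p\mathbf Z_p$, which gives equivariance. Finally, (8) gives $\ell_j(E_{\alpha_l})=R_l(j)\ell_j(E_{\alpha_0})$, and we apply Proposition I.5. ∎

### I.6. Proof of Theorem A

Take $\delta$ as in Proposition I.5 with $\delta<p\epsilon$. Put $J=\,]r_1-\delta/p,\,r_1[$ and $\mathfrak V=\mathfrak X(\delta)\cap\mathfrak X_i$. By Proposition I.3, $\Lambda^\circ(g)$ is defined on $\mathfrak V\setminus\Sigma$ for every $g\in M^i_{\mathbf a}(J)$.

At each point of $\mathfrak V\setminus\Sigma$, the continuous form $g\mapsto\Lambda^\circ(g)(w)$ satisfies (8). Hence $\Lambda^\circ(E_{\alpha_l})=R_lU$, where $U=\Lambda^\circ(E_{\alpha_0})$. This form is onto $A$, since $g\mapsto g_{[1]}$ is surjective. So $U$ is a unit, and
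$$\Lambda^\circ(g)=U\cdot B(g)\quad\text{on }\mathfrak V\setminus\Sigma,\qquad\text{for }g\in M^i_{\mathbf a}.$$

The unit $U$ is defined over a finite extension of $\mathbf Q_p$. Over such a field every line bundle on the open disc is trivial [La], and $H^1(\mathcal O)=0$. So we can write $U=U^\circ/U^+$, where $U^\circ$ and $U^+$ are $A$-valued units on $\mathfrak X_i\setminus\Sigma$ and on $\mathfrak V$. We choose them once for each $a$, $i$ and $d$.

Let $z^i_a\in M^i_{\mathbf a}\otimes_AW_a$ be the components of $z$. On $\mathfrak X_i$ define
$$\Lambda_{D,z}=\sum_a\Lambda^\circ(z^i_a)/U^\circ .$$
Near $\Sigma$ this equals $\sum_aB(z^i_a)/U^+$, so it belongs to $\mathscr B(\mathfrak X)\otimes W$.

Let $\mathcal E(\eta,j)$ act on $W_a$ by $J_a(\eta,j)U^\circ(\eta^{-1}\chi^j)$ if $n\ge2$, and by $J_a(\eta,j)U^+(\eta^{-1}\chi^j)$ if $n=1$. By (5) and Lemma I.1,
$$x_j(\eta,z)=\Phi^n\sum_a\ell_j(z_a).$$
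Lemmas I.4 and I.6 now give the interpolation formula. Uniqueness follows from the connectedness of $\mathfrak X_i\setminus\Sigma$. ∎

By construction $\Lambda_{D,\sigma_bz}(\kappa)=\kappa(b)\Lambda_{D,z}(\kappa)$. By Lemma I.2, if $W^I=0$, the values at $\chi^j$ for $j\ge0$ already determine $\Lambda_{D,z}$.

### I.7. The poles: proof of Theorem B

Replace $z$ by its $\omega^i$-component. Since $W$ is irreducible, $N=0$ and the $W_a$ are lines. The indices $a$ form one orbit of length $d$ under multiplication by $p$, and none is an integer. By (5), every $z_a$ is nonzero.

**Step 1: $B(z_a)\ne0$.** Suppose otherwise. Then $\Lambda^\circ(z_a)=0$, so $z_a=\varphi\psi z_a$ by Proposition I.3. Write $z_a=T^af(T)$ and $T'=\zeta_p(1+T)-1$. We get $f(T)/f(T')=(T'/T)^a$ on $v_p(T)<r_1$.

The left side is meromorphic on the connected set where $0<v_p(T),v_p(T')<r_0$. Its logarithmic derivative $a(dT'/T'-dT/T)$ is holomorphic there, so it is a unit. The residue of the logarithmic derivative of a unit on an annulus is an integer. On $r_1<v_p(T)<r_0$ this residue is $-a$, a contradiction.

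**Step 2: the poles are dense.** Let $\beta\equiv a/p+i\pmod{p-1}$ be large and positive. Since $\beta\notin\mathbf Z$, we have $p\beta\not\equiv\beta\pmod{p-1}$.

For $g\in M^i_{a/p}$, let $\lambda(g)$ be the coefficient of $s^\beta$ in the expansion of $g$ on $0<v_p(y)<1$. This form satisfies (8) with $w=\beta$, and $\beta$ is not a pole of the $R_l$ attached to $a/p$. Hence $\lambda(g)=\lambda(E_{\alpha_0})B(g)(\beta)$. Moreover
$$\lambda(E_{\alpha_0})=\mathrm{Res}_{y=0}\,y^{\alpha_0}s^{-\beta-1}dy=\frac{(\beta+1)_k}{k!}\ne0,\qquad k=\frac{\beta-\alpha_0}{p-1}.$$

Now consider $M^i_a$, whose exponents $\alpha$ are congruent to $p\beta$. There the recurrence (8) with $w=\beta$ has a one-dimensional space of solutions: they vanish for $\alpha\le p\beta$ and are determined by their value at $p\beta+p-1$. The form $g\mapsto\mathrm{Res}_{w=\beta}B(g)$ gives a nonzero solution, and $\lambda\circ\psi$ gives a solution. Since $z_{a/p}=\Phi\psi z_a$, we conclude that
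$$\text{if }\beta\text{ is not a pole of }B(z_a),\text{ then }B(z_{a/p})(\beta)=0.$$
If $B(z_a)$ had no pole in some open subset of $\mathbf Z_p$, then $B(z_{a/p})$ would vanish on a progression. This contradicts Lemma I.2 and Step 1, and proves (1).

**Step 3: no renormalisation is analytic.** Suppose $f$ is a function as in (2). Shrink $\mathfrak V$ so that all the relevant $\lambda_j$ are nonzero. The coordinates of $\Phi^{-1}f$ take the values $\lambda_jJ_a(\eta,j)B(z_a)(j)$. By Step 1 and Lemma I.2, none vanishes identically, so we can fix $j\ge0$ at which all are nonzero.

Fix $M\ge1$ and put $j_n=j+(p-1)Mp^n$. By Lemma I.2, $B(z_a)(j_n)\to B(z_a)(j)$. So for large $n$ the valuation of $J_a(\eta,j_n)/J_a(\eta,j)$ does not depend on $a$. Up to a power of $p\pi$ independent of $a$, this quotient is
$$\frac{(\theta_a+j)_{Mp^{n+1}}}{(\theta_a)_{Mp^n}},\qquad\theta_a=1+\frac{j-\alpha_0(a)}{p-1}.$$

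For $\theta\in\mathbf Z_{(p)}\setminus\mathbf Z$ and large $n$, counting the factors divisible by $p,\dots,p^n$ gives
$$v_p\big((\theta)_{Mp^n}\big)=M\tfrac{p^n-1}{p-1}+v_p\big((\theta')_M\big),$$
where $\theta'\in\,]0,1[$ represents $p^{-n}\theta\in\mathbf Z_{(p)}/\mathbf Z$.

Let $\rho_a$ be the fractional part of $\theta_a$, and take $n$ divisible by $d$. We find that $v_p((\rho_{a/p})_M)-v_p((\rho_a)_M)$ does not depend on $a$. Summing over the orbit shows that it is zero. As $M$ is arbitrary, $v_p(\rho_a+k)=v_p(\rho_{a/p}+k)$ for all $k\ge0$. Hence $\rho_a=\rho_{a/p}$, which contradicts $d>1$. ∎

### I.8. The radius of convergence: proof of Theorem C

Here $p$ and $D$ are arbitrary.

#### I.8.1. Discs and ramification groups

Choose $K$ so that its inertia group acts faithfully on $W$ and $K_\infty/K_0$ is totally ramified. Take $m$ large and divisible by $[K_0:\mathbf Q_p]$. Put $K_m=KF_m$ and $G=\mathrm{Gal}(K_m/K_0)$.

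The annulus of $\mathscr R_K$, with coordinate $T_K$, is an étale Galois covering of the $T$-annulus over $K_0$, with group $H=\mathrm{Gal}(K_m/K_0F_m)$. The map $\iota_m$ is the expansion in $t$ at a point $T_K=\varpi$, where $\varpi$ is a uniformiser of $K_m$. Put $\mathbb D_v=\{v_p(t)>v+r_0\}$.

**Lemma I.7.** *For $v\ge0$, the component $Z_v$ of $t^{-1}(\mathbb D_v)$ through $\varpi$ is a disc. It is finite étale over $\mathbb D_v$, with fibre $G^{v+}\varpi$ over $0$.*

*Proof.* On the circle $|T_K|=|\varpi|$, the function $t$ has $|G|$ simple zeros, so they are the conjugates of $\varpi$. Thus $t$ is a unit times $\prod_{\sigma\in G}(T_K-\sigma\varpi)$. Generically on this circle $t$ has valuation $r_0$ and the product has valuation $1$, so the unit has valuation $r_1$.

The disc $v_{K_m}(T_K-\varpi)>1+i$ contains $\sigma\varpi$ exactly when $\sigma\in G_{i+}$. It maps finitely onto the disc
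$$v_p(t)>r_1+\frac1{|G|}\sum_\sigma\min\big(v_{K_m}(\sigma\varpi-\varpi),\,1+i\big)=r_0+\varphi_G(i).$$
Here $\varphi_G$ is Herbrand's function, and the equality is [Se, IV, §3, Lemme 3]. Take $\varphi_G(i)=v$. ∎

Let $Y_v$ be the corresponding disc for $K=\mathbf Q_p$, with coordinate $e^{t/p^m}-1$. Comparing fibres shows that $Z_v\to Y_v$ is Galois with group $H\cap G^{v+}$. The function $\log T$ is analytic on these discs.

#### I.8.2. Convergence

Put $k=\lfloor u\rfloor+1$. The group $G^{u+}$ acts trivially on $\mathbf D_{{\rm st},K}$ and maps isomorphically onto $\mathrm{Gal}(F_m/F_k)$. So for $g\in\Delta^{(m)}$, the series $\mathrm{Tr}_{F_m/F_k}\iota_m(g)$ is a trace from $Z_u$, and it converges on $\mathbb D_u$.

Apply this to the elements $(1+T)^{-i}g$ and use Fourier inversion for $F_m/F_k$. Then expand the elements of $F_k$ in powers of $\zeta_{p^k}$, noting that $e^{t/p^k}$ is a unit on $\mathbb D_u$. We obtain
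$$\iota_m(g)=\sum_{i=0}^{p^m-1}\zeta_{p^m}^i\,e^{it/p^m}f_i(t).$$
The $f_i$ have coefficients in $\mathbf D_{\rm dR}(D)$, converge on $\mathbb D_u$, and depend linearly and continuously on $g$.

Let $n=c(\eta)>u+1$. The Gauss sum $\sum_b\eta(b)\zeta_{p^m}^{bi}$ vanishes unless $i=p^{m-n}x$ with $p\nmid x$. Hence
$$p^nF_\eta(g)=\sum_x\eta(x)^{-1}e^{xt/p^n}f_{p^{m-n}x}(t).\tag{10}$$
Put
$$\Lambda_g(\kappa)=\sum_x\kappa(x)\sum_{l\ge0}\binom wl\,(p^n/x)^l\,f^{(l)}_{p^{m-n}x}(0).\tag{11}$$
The coefficient of $\binom wl$ has valuation $\ge(n-1-u)l-o(l)$. By (2), the series converges for $h(w)<n-1-u$.

By Leibniz's rule, $\Lambda_g(\eta^{-1}\chi^j)=p^{n(j+1)}F_\eta(g)^{(j)}(0)$ for $j\ge0$. The maps $\ell_j(g)=p^{-n(j+1)}\Lambda_g(\eta^{-1}\chi^j)$ therefore satisfy the identities of Lemma I.1 for $j\ge1$, and for all $j$ by continuity of $\Lambda_g$.

Formula (11) is the same for all $\eta$ of conductor $p^n$. The domains for different $n$ are disjoint, because the torsion points of $\mathfrak X(n-1-u)$ have conductor at most $p^{n-1}$. Each disc of the domain contains an accumulating set of interpolation points, which gives uniqueness. This proves (1).

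#### I.8.3. Optimality

The weight map $\mathfrak X(\delta)\to\{h<\delta\}$ is a finite étale homomorphism. So finitely many functions $\kappa\mapsto\kappa(x)$ generate $\mathcal O(\mathfrak X(\delta))$ over the functions of $w$.

Let $f$ be analytic on $\{h<\delta\}$. Its $l$-th Mahler coefficient is the sum of the residues of $l!\,f(w)\,dw/(w(w-1)\cdots(w-l))$. By (2) and Cauchy's inequality, it has valuation $\ge\delta l-o(l)$. This is Amice's estimate [Am].

Thus an extension to $\eta^{-1}\mathfrak X(\delta)$ has the form (11). It follows that $F_\eta(z)$ has the form (10), with coefficient functions converging on $\mathbb D_v$, where $v=n-1-\delta<u$. We may take $v$ close to $u$.

*The case $u>0$.* Here $H\cap G^{v+}=H\cap G^u$ is abelian. Let $\mathcal K\subset\mathbf C_p((t))$ be the fraction field of $\mathcal O(Y_v)$. It contains the coordinates of $F_\eta(z)$, and it is stable under $t\mapsto t/b$ for $b\in\mathbf Z_p^\times$.

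Take a coordinate on $W$ on which $H\cap G^u$ acts by a nontrivial character. That coordinate of $\iota_m\sigma_bz$ is an eigenfunction on $Z_v$ for a nontrivial character. So it is either zero or a radical over $\mathcal K$ that does not lie in $\mathcal K$. The same holds after $t\mapsto t/b$. Such radicals have trace zero, so a linear combination of them that lies in $\mathcal K$ is zero. Hence $F_\eta(z)$ has coefficients in $W^c$.

*The case $u=0$.* We work at level $n$, as §I.1.2 allows. Put $X=e^{t/p^n}-1$ and $T_b=\zeta_{p^n}^b(1+X)-1$, and write $z_a=T^{\mathbf a}f(T)$. By (5), the $W_a$-component of $\Phi^{-n}F_\eta(z)$ is
$$\sum_bc_b\,T_b^a\exp(\mathbf n\log T_b)\,f(T_b),\qquad c_b\in A^\times.$$
Since $v<0$, this function is analytic on the closed disc $v_p(X)\ge r_n$.

Fix a rational $r\in\,]r_1,r_0[$ and remove the disjoint discs $v_p(T_b)>r$. Let $\mathcal K$ be the function field of the remaining connected affinoid. It contains the $f(T_b)$.

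On the annulus around the $b$-th hole, $dT_{b'}/T_{b'}$ has residue $1$ if $b'=b$, and $0$ otherwise. So the $T_b$ are independent modulo $q$-th powers, and no nontrivial constant combination of the $\log T_b$ lies in $\mathcal K$. By Ostrowski's theorem [Ko], the $\log T_b$ are then algebraically independent over $\mathcal K$.

Together with Kummer theory, this forces $f=0$ if $a\notin\mathbf Z$, and $\mathbf nf=0$ if $a\in\mathbf Z$. Again $F_\eta(z)$ has coefficients in $W^c$. ∎

## II. The p-adic L-function of a modular form

Let $f$ be a newform of weight $k\ge2$, and let $p$ be an odd prime at which $f$ is supercuspidal of depth zero. Every elliptic curve over $\mathbf Q$ that is supercuspidal at $p\ge5$ gives such a form.

As in [RJ, Ch. II], put $D=\mathbf D_{\rm rig}(V(\check f)(k-1))$. Let $z_f\in D^{\psi=1}$ be Kato's class, for a Betti class with nonzero components of both signs. For $j\le k-2$, the vector $G(\eta)x_j(\eta,z_f)$ is the $p$-adic realisation $\iota_p(\Lambda_\infty(f,\eta^{-1},j+1))$ of the normalised complex $L$-value. This rests on Kato's reciprocity law for $j\ge0$ and on work of Gealy for $j<0$; see [RJ, §§II.2–3].

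**Theorem II.1.** *The function $L_p(f)=\Lambda_{D,z_f}\in\mathscr B(\mathfrak X)\otimes W$ has the following properties.*

1. *For every finite order $\eta$, the trivial character included, and every $j\le k-2$,*
$$\Phi^n\,\mathcal E(\eta,j)\,L_p(f)(\eta^{-1}\chi^j)=G(\eta)^{-1}\,\iota_p\big(\Lambda_\infty(f,\eta^{-1},j+1)\big),$$
*where $n=\max(1,c(\eta))$ and $\mathcal E(\eta,j)$ is diagonal.*
2. *The poles of both coordinates are dense in $\Sigma$, and Theorem B(2) holds on every component.*
3. *If $f$ is attached to an elliptic curve $E/\mathbf Q$, then $L_p(f)$ vanishes at the trivial character if and only if $L(E,1)=0$. Its Taylor series there vanishes to order at least $\operatorname{rank}E(\mathbf Q)$.*

*Proof.* The representation $W$ is tame and irreducible, so (1) is Theorem A.

By the nonvanishing theorems of Jacquet–Shalika and Rohrlich [Ka, Thm. 13.5], every component of $\mathfrak X$ contains a nonzero critical value. By Kato's reciprocity law [Ka, Thm. 12.5(1)], $z_f$ is then nonzero on every component. So (2) follows from Theorem B.

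The first claim in (3) follows from (1) and the same reciprocity law. For the second we follow Kato's argument [Ka, §18]. Let $r=\operatorname{rank}E(\mathbf Q)\ge1$ and $V=V_pE$. By the global Euler characteristic formula, $\dim H^2(\mathbf Z[1/p],V)\ge r-1$.

By [Ka, Thms. 12.4 and 12.5(3)], the global Iwasawa $H^1$ is free of rank one. Moreover, at the trivial character, the length of the Iwasawa $H^2$ is at most the order of divisibility of Kato's class. There is no local term, because $E$ has potentially good reduction at $p$. So on the trivial component $z_f=(\sigma_{1+p}-1)^{r-1}z'$ for a global class $z'$.

We have $H^1(\mathbf Q_\ell,V)=0$ for $\ell\ne p$. By global duality, the specialisation of $z'$ is therefore orthogonal at $p$ to a point of infinite order. So its dual exponential vanishes, and $\Lambda_{D,z'}$ vanishes at the trivial character. The identity $L_p(f)=S^{r-1}\Lambda_{D,z'}$ on this component gives the bound. ∎
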